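\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{oq}{Open Problem}

\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lR}{\mathsf{R}}
\newcommand{\lS}{\mathsf{S}}
\newcommand{\lC}{\mathsf{C}}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\fH}{\mathcal{H}}

\title{\bfseries A Short Proof of the Distributed Lower Bound\\ for Maximal Matching on Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the complexity of maximal matching in $n$-node hypergraphs of maximum degree $\Delta$ and rank $r$. Balliu, Brandt, Kuhn, and Olivetti [SODA'23] proved that, in the \LOCAL{} model, this problem takes $\Omega(\min\{\Delta r,\log_{\Delta r}n\})$ rounds deterministically and $\Omega(\min\{\Delta r,\log_{\Delta r}\log n\})$ rounds with randomization, even on regular uniform linear hypertrees. Their proof is a long analysis of round elimination on problems with exponentially many labels.

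We give a short, self-contained proof of the full theorem. It uses a relaxation of maximal matching with three bits per node--hyperedge pair, for which each half of a round elimination step is a one-line formula. The proof treats all $\Delta,r\ge2$ together, and it needs no coloring fixed point, no Hall's theorem, and no lifting theorem.
\end{abstract}

\section{Introduction and Related Work}

In the \LOCAL{} model~\cite{Lin92}, the nodes of a network exchange messages of unlimited size in synchronous rounds, and each of them has to produce its own part of a solution. We consider networks that are hypergraphs, with $n$ nodes, at most $\Delta$ hyperedges per node, and at most $r$ nodes per hyperedge. A \emph{maximal matching} (MM) is a set of pairwise disjoint hyperedges whose union meets every hyperedge. Hypergraph MM is a useful subroutine for problems on graphs, such as edge coloring~\cite{FGK17}. It can be solved in $O(\Delta r+\log^*n)$ rounds by coloring the line graph~\cite{BEK14} and handling one color class at a time.

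\paragraph{Lower Bounds that are Linear in the Degree.}
On graphs, a linear dependency on $\Delta$ is unavoidable unless the dependency on $n$ is much larger than $\log^*n$. This was shown for MM in~\cite{BBH19} (see also~\cite{BO20}) and for maximal independent set (MIS) on trees in~\cite{BBKO22}. Balliu, Brandt, Kuhn, and Olivetti~\cite{BBKO23} then showed that on hypergraphs the whole product $\Delta r$ is unavoidable in the same sense. All these proofs use \emph{round elimination}~\cite{Lin92,BFH16,Bra19}, which turns an algorithm for one problem into a faster algorithm for a more relaxed one.

The relaxed problems of~\cite{BBKO23} combine MM with a round elimination fixed point for hypergraph coloring, and they have a label for every set of colors. The analysis determines two strength orders on labels, lists the maximal configurations of an intermediate problem, and applies Hall's theorem. The cases $\Delta=2$ and $r=2$, and the theorem that lifts the result to the \LOCAL{} model, are imported from~\cite{BBH19,BBKO22}. That paper closes by asking for less complicated ways of applying round elimination.

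\paragraph{Later Developments.}
There is now a very short lower bound proof for sinkless orientation~\cite{BKK23}. Its generalization~\cite{BBBO24} offers an alternative to the lifting theorem, but it takes its problem sequences from earlier work. The self-reduction technique of Khoury and Schild~\cite{KS25}, simplified in~\cite{BCDO25} and generalized in~\cite{BDO26}, gives randomized bounds for MM that are stronger in $n$ but only logarithmic in $\Delta$. Further variants of round elimination have led to new bounds for randomized MIS~\cite{KS26} and for vertex coloring~\cite{BBD26}. To our knowledge, the argument of~\cite{BBKO23} has remained the only proof of the $\Delta r$ bound.

\paragraph{Some Notation.}
The \emph{bipartite representation} of a hypergraph joins each node to the hyperedges that contain it. If this graph is a tree, the hypergraph is a \emph{linear hypertree}. As in~\cite{BBKO23}, a linear hypertree is \emph{$\Delta$-regular} if all degrees are $\Delta$ or $1$, and \emph{$r$-uniform} if all hyperedges have $r$ nodes. If it is both, we call it a \emph{$(\Delta,r)$-hypertree}. Logarithms without a base are binary.

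\subsection{Our Contributions}

We give a new proof of the main theorem of~\cite{BBKO23}, in the following explicit form.

\begin{theorem}\label{thm:main}
Let $\Delta,r\ge2$, and let $n>r$ be such that $n$-node $(\Delta,r)$-hypertrees exist. If a $T$-round \LOCAL{} algorithm finds a maximal matching on every such hypertree with failure probability at most $p<1/2$, then
\[
T>\frac1{30}\,\min\Big\{\Delta r,\ \log_{\Delta r}n,\ \log_{\Delta r}\log\frac1p\Big\},
\]
where the last term is infinite for $p=0$. In particular, deterministic algorithms ($p=0$) need $\Omega(\min\{\Delta r,\log_{\Delta r}n\})$ rounds, and randomized ones ($p=1/n$) need $\Omega(\min\{\Delta r,\log_{\Delta r}\log n\})$ rounds.
\end{theorem}

The proof uses only elementary probability. It includes the cases $r=2$ and $\Delta=2$, which correspond to MM and to MIS on trees.

\paragraph{Technical Remarks.}
What is new is the problem family of Section~\ref{sec:family} and its elimination step. The following ideas come from earlier work.
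\begin{itemize}
\item Measuring progress by a slowly growing vector of capacities is the strategy of~\cite{BBKO23}. Our constraint (H2) is a counterpart of their configuration $\mathsf D^{\Delta-1}\mathsf X$, and they too charge that configuration to a capacity.
\item Our node types play the role of the input edge coloring that links $\Delta$-coloring to sinkless orientation in~\cite{BFH16}. Such an input was also used in~\cite{BBKO21} to obtain, with constantly many labels, a bound for MIS on trees that is logarithmic in $\Delta$.
\item Eliminating a round by thresholding conditional probabilities is the method of~\cite{BFH16}; see also~\cite{CHL18}.
\item Simulating a deterministic algorithm with locally distinct identifiers follows~\cite{CKP19,BBH19}. We generate them by a randomized form of Linial's one-round color reduction~\cite{Lin92}.
\end{itemize}

\subsection{Road Map}
Section~\ref{sec:overview} explains the idea, Section~\ref{sec:defs} fixes the setting, and Section~\ref{sec:lb} proves Theorem~\ref{thm:main}. Section~\ref{sec:open} states an open question.

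\section{High-Level Overview of the Lower Bound}\label{sec:overview}

\paragraph{Covering with Capacities.}
Maximality says that every hyperedge is \emph{covered} by one of its nodes, where a matched node may cover all its hyperedges and an unmatched node may cover none. We relax the second condition. Give the nodes types $1,\dots,r$, so that each hyperedge has one node of each type, and let an unmatched node of type $i$ cover $z_i$ hyperedges of its choice. As long as all $z_i$ are below $\Delta$, a solution still has to break symmetry. We can therefore hand out $r(\Delta-1)$ units of capacity, and we show that two units pay for one round. This is where the product $\Delta r$ comes from.

\paragraph{Removing a Round.}
A node or hyperedge with a reduced view can still tell which outputs of each neighbor are possible. On a tree, the unseen parts of the neighbors' views are independent, so outputs that are separately possible at \emph{different} neighbors are also jointly possible. To exploit this, we split the statement ``$v$ is matched by $e$'' into an obligation, ``$v$ is \emph{reserved} for $e$'', and a benefit, ``$e$ \emph{serves} $v$''. The obligation is exclusive, and the benefit lifts the capacity bound of $v$. A hyperedge may serve $v$ as soon as all its \emph{other} nodes are reserved for it.

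After this split, only one situation obstructs the removal of a round: a hyperedge $e$ may be covered by a node that it also serves. But then all other nodes of $e$ are reserved for $e$. We pick two types and ask their nodes to cover the hyperedge for which they are reserved. One of these nodes covers $e$, and each of the two types needs just one more unit of capacity.

\section{Definitions and Notation}\label{sec:defs}

Throughout, $\Delta,r\ge2$ and $d:=\Delta r$.

\subsection{The \LOCAL{} Model}
Each node starts with the values $n,\Delta,r$, its degree, a unique identifier, and a private string of random bits. We only need identifiers from $\{1,\dots,n\}$. A node refers to its hyperedges by \emph{port numbers}; ports and identifiers are chosen by an adversary. Nodes in a common hyperedge are one \emph{hop} apart. After $T$ rounds, the output of a node depends only on the initial data and the ports of the nodes within $T$ hops.

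In the MM problem, each node \emph{names} at most one of its hyperedges by outputting the port. The output is \emph{correct at $e$} if $e$ is named by all of its nodes or by none, and some node of $e$ names a hyperedge. It describes a maximal matching exactly if it is correct at every hyperedge.

\subsection{Rules on the Infinite Hypertree}
Let $\fH$ be the infinite $r$-uniform linear hypertree in which all nodes have degree $\Delta$. Working outwards from one hyperedge, assign \emph{types} $1,\dots,r$ to the nodes so that each hyperedge contains each type once. The $\Delta$ branches at a node are isomorphic, types included, so they can be permuted by type-preserving automorphisms.

A \emph{site} is a node or a hyperedge, and a \emph{pair} is a tuple $(v,e)$ with $v\in e$. Neighbors and distances of sites refer to the bipartite representation, so one hop is distance $2$. Each site has at most $\max\{\Delta,r\}\le d/2$ neighbors. Let $B_t(x)$ be the set of sites at distance \emph{less than} $t$ from $x$; in particular, $B_0(x)=\emptyset$. Every site holds an independent uniform \emph{seed} from $[0,1]$. We ignore events of probability zero.

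A \emph{rule} labels all pairs as a measurable function of the seeds. It must be \emph{symmetric}: moving the seeds by a type-preserving automorphism moves the labels in the same way. In a \emph{node rule of radius $t$}, the label of $(v,e)$ depends only on the seeds in $B_t(v)$. In a \emph{hyperedge rule of radius $t$}, it depends only on the seeds in $B_t(e)$. A \emph{problem} constrains, at each site, the labels of the incident pairs. A rule has \emph{error at most $\eps$} if, at each site, the constraint is violated with probability at most $\eps$.

\section{Lower Bound for Hypergraph MM}\label{sec:lb}

We first define the relaxed problems and state how they are related. We then derive Theorem~\ref{thm:main}, and we end the section by proving the relation.

\subsection{The Problem Family}\label{sec:family}
There is one problem $\Pi(z)$ for each vector $z=(z_1,\dots,z_r)$ of nonnegative integers.

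\paragraph{The Label Set.}
Each pair $(v,e)$ carries three bits: $\lR_{ve}$ (``$v$ is reserved for $e$''), $\lS_{ve}$ (``$e$ serves $v$''), and $\lC_{ve}$ (``$v$ covers $e$'').

\paragraph{The Node Constraint.} For a node $v$ of type $i$:
\begin{itemize}
\item[(N1)] $v$ is reserved for at most one hyperedge.
\item[(N2)] If no hyperedge serves $v$, then $v$ covers at most $z_i$ hyperedges.
\end{itemize}

\paragraph{The Hyperedge Constraint.} For a hyperedge $e$:
\begin{itemize}
\item[(H1)] Some node covers $e$.
\item[(H2)] If $e$ serves a node $v$, then all nodes of $e\setminus\{v\}$ are reserved for $e$.
\end{itemize}

\paragraph{The Relation between the Problems.}
For a set $Q$ of types, let $\mathbf 1_Q$ be its indicator vector.

\begin{lemma}\label{lem:step}
Let $t\ge0$, let $0<\eps\le1/(2d)$, and let $Q$ be any set of two types.
\begin{itemize}
\item[(a)] If $\Pi(z)$ has a node rule of radius $t+1$ and error at most $\eps^{d+1}$, then $\Pi(z)$ has a hyperedge rule of radius $t$ and error at most $\eps$.
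\item[(b)] If $\Pi(z)$ has a hyperedge rule of radius $t+1$ and error at most $\eps^{d+1}$, then $\Pi(z+\mathbf 1_Q)$ has a node rule of radius $t$ and error at most $\eps$.
\end{itemize}
\end{lemma}

The proof is in Section~\ref{sec:step}.

\subsection{Proving the Lower Bounds}

We need one lemma for each end of the problem sequence.

\begin{lemma}\label{lem:zero}
If $z_i\le\Delta-1$ for all $i$, then $\Pi(z)$ has no rule of radius $0$ and error less than $1$.
\end{lemma}
\begin{proof}
Such a rule is a fixed labeling, so it satisfies all constraints. By symmetry, the $\Delta\ge2$ pairs at a node have equal labels. Hence no node is reserved, by (N1). Then no node is served, by (H2) and $r\ge2$. By (N2), no node covers all of its $\Delta$ hyperedges, so no node covers any. This contradicts (H1).
\end{proof}

\begin{lemma}\label{lem:start}
Let $\fA$ be an algorithm as in Theorem~\ref{thm:main}, with $T\ge1$ and $D:=d^{3T}\le n$. Then $\Pi(0)$ has a node rule of radius $10T$ and error at most $p+D\exp(-n/D)$.
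\end{lemma}
\begin{proof}
We simulate $\fA$ on $\fH$. Each node numbers its hyperedges in the order of their seeds. It splits its own seed into a random bit string and $n$ uniform real \emph{tickets}, all independent. It \emph{wins} $i\in\{1,\dots,n\}$ if its $i$th ticket is the largest $i$th ticket within $2T+1$ hops. Its identifier is the smallest number that it wins, or $1$ if there is none. At most $(1+\Delta(r-1))^{2T+1}\le D$ nodes lie within $2T+1$ hops of a node, so a node wins nothing with probability at most $(1-1/D)^n\le\exp(-n/D)$.

Run $\fA$ for $T$ rounds, telling it that there are $n$ nodes. A node without a valid output names no hyperedge. Let $\lR_{ve}$ and $\lS_{ve}$ be true if $v$ names $e$, and let $\lC_{ve}$ be true if $v$ names any hyperedge. These bits depend only on seeds at distance at most $2(3T+1)<10T$ from $v$, and the construction is symmetric. Constraints (N1) and (N2) always hold, and (H1) and (H2) hold at $e$ whenever the output is correct at $e$.

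Fix $e$, and let $U$ be the set of nodes within $T$ hops of some node of $e$. The hyperedges that meet $U$ form a $(\Delta,r)$-hypertree whose leaves are outside $U$. It lies within $T+2\le2T+1$ hops of any one node of $e$, so it has at most $D\le n$ nodes. A finite $(\Delta,r)$-hypertree with $j$ nodes of degree $\Delta$ has $r+j(\Delta-1)(r-1)$ nodes. Hence, by repeatedly attaching $\Delta-1$ new hyperedges to a leaf, we can extend ours to a $(\Delta,r)$-hypertree $H$ with exactly $n$ nodes.

Except with probability $D\exp(-n/D)$, every node of $U$ wins some number. Fix any tickets for which this happens, and fix the seeds of the hyperedges. Any two nodes of $U$ are within $2T+1$ hops, so their identifiers differ. The identifiers and ports on $U$ thus extend to a legal input on $H$. Over the random bit strings, the outputs of the nodes of $e$ have the same joint distribution in $\fH$ as in $H$. They are therefore incorrect at $e$ with probability at most $p$.
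\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $p<1/2$, we have $T\ge1$.\footnote{Suppose that $T=0$. Fix the hypertree, the identifiers, and the random bits; this fixes the port, if any, that each node outputs. As $n>r$, every hyperedge has a node of degree $\Delta$, so success requires some node $v$ of degree $\Delta$ to output a port. Now number all ports at random. Given the numberings at the other nodes, at most one hyperedge is the right one for $v$ to name, so the success probability is at most $1/\Delta\le1/2$. By averaging, the algorithm fails with probability at least $1/2$ on some port numbering.}
Suppose that the claimed bound fails, and let $D:=d^{3T}$. Then
\[
5T\le\frac d6\le\Big\lfloor\frac r2\Big\rfloor(\Delta-1),\qquad n\ge D^{10},\qquad p\le2^{-D^{10}}.
\]
Let $\eps_t:=(2d)^{-(d+1)^t}$, so that $\eps_0=1/(2d)$ and $\eps_{t+1}=\eps_t^{d+1}$. From $2d\le2^d$ and $d+1\le d^2$ we get $\eps_{10T}\ge2^{-d^{20T+1}}\ge2^{-D^7}$. By Lemma~\ref{lem:start}, $\Pi(0)$ has a node rule of radius $10T$ and error at most
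\[
2^{-D^{10}}+D\exp(-D^9)\le(D+1)\,2^{-D^9}\le2^{-D^7}\le\eps_{10T}.
\]
Choose $\lfloor r/2\rfloor$ disjoint sets of two types each. Apply parts (a) and (b) of Lemma~\ref{lem:step} alternately, $5T$ times each, using each of the chosen sets as $Q$ at most $\Delta-1$ times. The rule of radius $t$ in this sequence has error at most $\eps_t$. The last one has radius $0$ and error at most $\eps_0<1$ for a problem $\Pi(z)$ with all $z_i\le\Delta-1$. This contradicts Lemma~\ref{lem:zero}.
\end{proof}

\subsection{Eliminating One Round}\label{sec:step}

It remains to prove Lemma~\ref{lem:step}. Fix $t$ and $\eps$. An event $A$ is \emph{possible at} a site $x$ if its conditional probability given the seeds in $B_t(x)$ is at least $\eps^2$. We write $\Diamond_xA$ for this condition, which depends only on those seeds. We say that $A$ \emph{surprises} $x$ if it occurs without being possible at $x$. By definition, this has probability at most $\eps^2$.

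\begin{observation}\label{obs:indep}
For some of the neighbors $y$ of $x$, let $A_y$ be an event determined by the seeds in $B_{t+1}(y)$. Whenever all $A_y$ are possible at $x$, they all occur with conditional probability at least $\eps^d$, given the seeds in $B_t(x)$.
\end{observation}
\begin{proof}
A site of $B_{t+1}(y)$ whose path to $y$ contains $x$ belongs to $B_t(x)$. So the sets $B_{t+1}(y)\setminus B_t(x)$ lie in different branches at $x$, and the events $A_y$ are conditionally independent. There are at most $d/2$ of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
We regard the bits $\lR,\lS,\lC$ of the given rule as events and denote the new bits by $\lR',\lS',\lC'$. Call the hyperedges \emph{active} in part (a), and the nodes in part (b). The new label of a pair is computed at its active site, which tests whether each of three events concerning the old label is possible. This has radius $t$ and preserves symmetry. In both parts we check two properties.
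\begin{itemize}
\item[(A)] If the new labels violate the constraint at an active site $x$, then there are events possible at $x$, each concerning the old label of a different pair at $x$, that together force the old labels to violate their constraint at $x$.
\item[(B)] If the old labels satisfy their constraint at an inactive site $y$, and no event tested for a pair at $y$ surprises the site testing it, then the new labels satisfy the constraint at $y$.
\end{itemize}
These properties give the error bound. If the new labels fail at an active site with probability $q$, then (A) and Observation~\ref{obs:indep} give $q\,\eps^d\le\eps^{d+1}$, so $q\le\eps$. By (B), they fail at an inactive site with probability at most $\eps^{d+1}+3\cdot\frac d2\cdot\eps^2\le2d\eps^2\le\eps$.

\medskip\noindent\textbf{Part (a): From Nodes to Hyperedges.} Define
\[
\lR'_{ve}:=\neg\Diamond_e\neg\lR_{ve},\qquad
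\lS'_{ve}:=\Diamond_e\lS_{ve},\qquad
\lC'_{ve}:=\neg\Diamond_e\neg\lC_{ve}.
\]

(A) If the new labels violate (H1) at $e$, then $\neg\lC_{ve}$ is possible for every $v\in e$. If they violate (H2), then $\lS_{ve}$ and $\neg\lR_{ue}$ are possible for two distinct nodes $u,v\in e$. In both cases, the listed events force the old labels to violate the same condition.

(B) Without surprises, $\lR'\Rightarrow\lR$, $\lS\Rightarrow\lS'$, and $\lC'\Rightarrow\lC$ hold on every pair at the node $v$. So $v$ gains no reservation, loses no service, and covers no new hyperedge. This preserves (N1) and (N2).

\medskip\noindent\textbf{Part (b): From Hyperedges to Nodes.} For a node $v$ of type $i$, define
\[
\lR'_{ve}:=\Diamond_v\lR_{ve},\qquad
\lS'_{ve}:=\neg\Diamond_v\neg\lS_{ve},\qquad
\lC'_{ve}:=\Diamond_v(\lC_{ve}\wedge\neg\lS_{ve})\ \vee\ (\lR'_{ve}\wedge i\in Q).
\]

(A) If the new labels violate (N1) at $v$, then $\lR_{ve}$ is possible for two hyperedges $e$, and these events force the old labels to violate (N1). Suppose now that the new labels satisfy (N1) but violate (N2) of $\Pi(z+\mathbf 1_Q)$. By (N1), the second term of $\lC'_{ve}$ holds for at most one $e$ if $i\in Q$, and for none otherwise. Hence $\lC_{ve}\wedge\neg\lS_{ve}$ is possible for more than $z_i$ hyperedges $e$. For all other $e\ni v$, the event $\neg\lS_{ve}$ is possible, because $\lS'_{ve}$ is false. Together, these events force the old labels to violate (N2) of $\Pi(z)$.

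(B) Without surprises, $\lR\Rightarrow\lR'$, $\lS'\Rightarrow\lS$, and $(\lC\wedge\neg\lS)\Rightarrow\lC'$ hold on every pair at the hyperedge $e$. The first two implications preserve (H2). For (H1), take $v\in e$ such that $\lC_{ve}$ holds. If $\lS_{ve}$ is false, then $\lC'_{ve}$ holds. Otherwise, since $|Q|=2$, we can take a node $u\in e\setminus\{v\}$ whose type is in $Q$. The old (H2) gives $\lR_{ue}$, hence $\lR'_{ue}$, and hence $\lC'_{ue}$.
\end{proof}

\section{Open Questions}\label{sec:open}

For hypergraph MM, capacities attached to node types can replace the coloring fixed point. Such a fixed point also underlies the lower bounds for ruling sets in~\cite{BBKO22}, which our proof does not address.

\begin{oq}
Can the ruling set lower bounds of~\cite{BBKO22} be proved with a problem family whose number of labels does not depend on $\Delta$?
\end{oq}

\end{document}
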